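# A short proof of global existence and scattering for the Vlasov–Klein–Gordon system near vacuum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of T. T. Nguyen's theorem on small solutions of the relativistic Vlasov–Klein–Gordon system in three dimensions. We integrate by parts in time once along the characteristics and twice in the field equation. The estimates then close with two derivatives of the distribution function and no growing high norm. We also prove the scattering assertions in full, including uniformity over phase space and $C^1$ regularity of the limits.

## 1. Introduction

On $\mathbb R^3_x\times\mathbb R^3_v$, with $\langle v\rangle=\sqrt{1+|v|^2}$ and $\hat v=v/\langle v\rangle$, consider

$$
\partial_tf+\hat v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=-\nabla\phi,\qquad (\partial_t^2-\Delta+1)\phi=-\rho,\qquad \rho=\int f\,dv, \tag{1.1}
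$$

with real data $(f,\phi,\partial_t\phi)|_{t=0}=(f_0,\phi_0,\phi_1)$.

### Known results

Kunzinger, Rein, Steinbauer and Teschl constructed global weak solutions under a size condition [KRST1], and local classical solutions with a continuation criterion [KRST2]. Ha and Lee [HL] obtained small global solutions after adding a damping term. Lee [L] treated dimensions $n\ge4$ by vector fields.

The small data theorem for (1.1) in dimension three is due to Nguyen [N1, Theorem 1.1], who later extended his method to nonzero equilibria [N2]. I know of no other proof in dimension three.

### The theorem

Let $\Lambda=(1-\Delta)^{1/2}$. Suppose $f_0\in C^3(\mathbb R^6)$ vanishes for $|v|>R$, and put

$$
U_0=\phi_1+i\Lambda\phi_0,\qquad F_0(x)=\sup_v\sum_{|\alpha|\le3}|\partial_{x,v}^\alpha f_0(x,v)|.
$$

We assume

$$
\|U_0\|_{H^4}+\|F_0\|_{L^\infty}+\|U_0\|_{W^{4,1}}+\|F_0\|_{L^1}\le\varepsilon. \tag{H}
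$$

A *characteristic* is a solution $Z=(X,V)$ of $\dot X=\hat V$, $\dot V=E(t,X)$. Constants may depend on $R$.

**Theorem.** *If (H) holds with $\varepsilon\le\varepsilon_*(R)$, then the following statements hold for all $t\ge0$.*

**(a)** *System (1.1) has a global classical solution. It is unique among classical solutions with $(\phi,\partial_t\phi)\in C_t(H^1\times L^2)$ and $E$ bounded on bounded time intervals.*

**(b)** *The field decomposes as $E=E^{osc}_++E^{osc}_-+E^r$, where*

$$
\|E^{osc}_\pm(t)\|_{L^p}\lesssim\varepsilon\langle t\rangle^{-3(1/2-1/p)}\quad(2\le p\le\infty),\qquad
\|E^r(t)\|_{L^p}\lesssim\varepsilon\langle t\rangle^{-3(1-1/p)}\quad(1\le p\le\infty).
$$

*Moreover $\|(\partial_t\mp i\Lambda)E^{osc}_\pm\|_{H^4}\lesssim\varepsilon^2\langle t\rangle^{-3}$, so $E^{osc}_\pm$ is asymptotic in $H^4$ to a free Klein–Gordon wave.*

**(c)** *There are $X_\infty,V_\infty\in C^1(\mathbb R^6)$ such that the characteristic starting at $(x,v)$ satisfies, uniformly in $(x,v)\in\mathbb R^6$,*

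$$
|V(t)-V_\infty|\lesssim\varepsilon\langle t\rangle^{-3/2},\qquad |X(t)-X_\infty-t\hat V_\infty|\lesssim\varepsilon\langle t\rangle^{-1/2}.
$$

**(d)** *There is $f_\infty\in C^1(\mathbb R^6)$ such that*

$$
\sup_{y,w}|f(t,y+t\hat w,w)-f_\infty(y,w)|\lesssim\varepsilon^2\langle t\rangle^{-1/2}.
$$

### Relation to the printed statement

This is Theorem 1.1 of [N1], with less regularity assumed and with two corrections. Without corrections the printed statement is false.

*Integrability of the data.* The printed hypothesis is only smallness of $(\phi_0,\phi_1,f_0)$ in $H^{\alpha_0+2}\times H^{\alpha_0+1}\times H^{\alpha_0+1}$, with $\alpha_0\ge8$. This controls the first two terms of (H), but it cannot imply a decay rate. To see this, take $f_0=0$ and evolve a fixed small bump backward for time $t$. The resulting data are small uniformly in $t$, while $\|E(t)\|_{L^\infty}$ is a fixed positive number.

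The two $L^1$ norms in (H) are ones on which the proof in [N1] relies. There, free waves are estimated through the $W^{4,1}$ norm of their data (Corollary 2.2, Lemma 5.2 and §5.3). Densities are estimated through $\int\sup_v|\partial^\alpha f_0|\,dx$ for $|\alpha|\le\alpha_0$ (proof of Proposition 4.1). We use no spatial weights or spatial support condition.

*The asymptotic line.* It is printed as $x+tV_\infty$. Zero data show that $V_\infty$ must be replaced by $\hat V_\infty$. The remark in §6 shows that $X_\infty\ne x$ in general.

Taking $(y,w)=(x,V_\infty(x,v))$ in (d) gives [N1, (1.8)], with the hat restored and with a $C^1$ limit. The form (d) is the one Nguyen uses in [N2].

### What is new

The mechanism is that particles do not resonate with Klein–Gordon waves. Using this both along trajectories and in the field equation is Nguyen's idea; see also [IPWW]. It is a normal form in the sense of Shatah [S]. The accompanying gain of derivatives goes back to [GS] and [BGP], and the change of variables that gives density decay is from [BD].

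Two observations shorten the proof.

1. **One integration by parts controls the flow.** If the backward flow from time $t$ is differentiated with $\partial_x$ and $\langle t\rangle^{-1}\partial_v$, its derivatives are bounded by a direct absorption argument. This needs no expansion of the positions.
2. **A second integration by parts in the field equation removes the loss of derivatives.** The dispersive estimate costs $5/2$ derivatives. We gain two in the field equation and one along the characteristics.

These replace Propositions 3.4–3.7 of [N1]: the expansion of the positions and its derivatives, the cascade of growing Faà di Bruno estimates, and the separate $L^2$ estimate at order $\alpha_0\ge8$. No local existence theory is needed. Beyond textbook facts, the only result we quote is the linear dispersive estimate.

Sections 2–4 prove (a) and (b), which occupy the whole body of [N1]. Sections 5 and 6 prove (c) and (d), for which [N1] gives no separate argument.

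## 2. Tools

Write $\|\cdot\|_p$ for the $L^p_x$ norm, $D=-i\nabla_x$ and $\hat D=D\Lambda^{-1}$. The matrix $h(v)=\nabla_v\hat v$ is symmetric, with $\langle v\rangle^{-3}I\le h(v)\le I$.

Let $P_\lambda$, $\lambda=1,2,4,\dots$, be inhomogeneous Littlewood–Paley projections, and set

$$
\|g\|_{B^s}=\sum_\lambda\lambda^s\|P_\lambda g\|_\infty .
$$

For integers $n\ge0$ we have $\|g\|_{C^n}\lesssim\|g\|_{B^n}\lesssim\|g\|_{W^{n+1,\infty}}$. The Klein–Gordon dispersive estimate [GPW, Theorem 1] and Bernstein's inequality give

$$
\|e^{it\Lambda}P_\lambda g\|_\infty\lesssim\min\big\{\lambda^{5/2}|t|^{-3/2}\|P_\lambda g\|_1,\ \lambda^{3/2}\|P_\lambda g\|_2\big\}. \tag{2.1}
$$

**Multipliers.** A *symbol of order $\nu$* is a smooth function $\sigma(k,v)$ with $|\partial_k^\alpha\partial_v^\beta\sigma|\lesssim_{\alpha,\beta}\langle k\rangle^{\nu-|\alpha|}$ for $v$ in bounded sets. By scaling, the kernel of $P_\lambda\sigma(D,v)$ has $L^1$ norm $O(\lambda^\nu)$. Hence $\sigma(D,v)$ maps $B^{s+\nu}$ to $B^s$.

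For $g(x,v)$ vanishing when $|v|>R+1$, define two functions of $x$:

$$
\sigma[g]=\int\sigma(D,v)g(\cdot,v)\,dv,\qquad |g|_n=\sum_{|\alpha|\le n}\int|\partial_x^\alpha g|\,dv .
$$

For $\sigma$ of order $\nu$ and $1\le p\le\infty$,

$$
\|P_\lambda\sigma[g]\|_p\lesssim\lambda^{\nu-n}\big\||g|_n\big\|_p,\qquad \|\sigma[g]\|_{H^{n-\nu}}\lesssim\big\||g|_n\big\|_2. \tag{2.2}
$$

If $\sigma$ is independent of $v$, this follows from the kernel bound and Plancherel's theorem. In general, cut $\sigma$ off in $v$ and write $\sigma(k,v)=\int\sigma_\eta(k)e^{i\eta\cdot v}d\eta$. The seminorms of $\sigma_\eta$ decay rapidly in $\eta$, and $|e^{i\eta\cdot v}g|_n=|g|_n$. Integrating in $\eta$ proves (2.2).

**The basic identity.** Put

$$
U=\partial_t\phi+i\Lambda\phi,\qquad L=\partial_t-i\Lambda,\qquad T=\partial_t+\hat v\cdot\nabla_x .
$$

The field equations become

$$
LU=-\rho,\qquad U(0)=U_0,\qquad E=-\operatorname{Re}\hat DU, \tag{2.3}
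$$

and they imply $\partial_tE=-\nabla\operatorname{Re}U$.

We have $T-L=i\omega(D,v)$, where

$$
\omega(k,v)=\langle k\rangle+k\cdot\hat v\ge(1-|\hat v|)\langle k\rangle .
$$

Thus $m=1/(i\omega)$ is a symbol of order $-1$, and

$$
1=m(D,v)\,(T-L). \tag{2.4}
$$

Both $T$ and $L$ commute with every $\sigma(D,v)$.

## 3. Two estimates

Let $0<\delta\le1$. Given a real function $\rho\in C([0,\infty);L^2)$, define $U$ and $E$ by (2.3). Call $\rho$ **$\delta$-admissible** if, for all $t$ and $\lambda$,

$$
\|\rho(t)\|_{W^{2,\infty}}\le\delta\langle t\rangle^{-3},\qquad \|U(t)\|_{H^3}\le\delta,\qquad
\|P_\lambda U(t)\|_\infty\le\delta\min\{\lambda^{-3/2}\langle t\rangle^{-3/2},\lambda^{-5/2}\}. \tag{3.1}
$$

Summing in $\lambda$, and splitting at $\lambda=\langle t\rangle^{3/2}$ for the last bound below, we get

$$
\|\rho\|_{B^1}\lesssim\delta\langle t\rangle^{-3},\qquad \|U\|_{B^1}\lesssim\delta\langle t\rangle^{-3/2},\qquad \|U\|_{B^2}\lesssim\delta\langle t\rangle^{-3/4}. \tag{3.2}
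$$

The field $E$ obeys the same bounds as $U$, up to constants. The sums converge uniformly in $t$, so $U\in C_tB^2$ and $\rho,\partial_tU\in C_tB^1$. The characteristic flow of $E$ is therefore global and $C^2$ in the initial state. It preserves volume.

In this section $\rho$ is $\delta$-admissible, and $f$ solves the *linear* equation $(T+E\cdot\nabla_v)f=0$ with $f(0)=f_0$. Implicit constants are independent of $\delta$ and $\varepsilon$.

### The particles

For a symbol $\sigma$, let $A_\sigma(t,x,v)=\operatorname{Re}\,\sigma(D,v)U(t,x)$. By (2.4),

$$
U=T\big(m(D,v)U\big)+m(D,v)\rho .
$$

The derivative along a characteristic is $T+E\cdot\nabla_v$. Hence, along every characteristic,

$$
A_\sigma=\frac d{dt}A_{\sigma m}+r_\sigma,\qquad r_\sigma:=\operatorname{Re}\,(\sigma m)(D,v)\rho-E\cdot\nabla_vA_{\sigma m}. \tag{3.3}
$$

If $\sigma$ has order $0$, then $\sigma m$ has order $-1$. For $v$ in a bounded set, (3.2) and the product rule give

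$$
\|(A_{\sigma m},\nabla_vA_{\sigma m})\|_{C^2_{x,v}}\lesssim\delta\langle t\rangle^{-3/2},\qquad
\|r_\sigma\|_{C^1_{x,v}}\lesssim\delta\langle t\rangle^{-3},\qquad
\|r_\sigma\|_{C^2_{x,v}}\lesssim\delta\langle t\rangle^{-9/4}. \tag{3.4}
$$

For $\sigma=-\hat k$ we have $A_\sigma=E$. In this case write $a=A_{\sigma m}$ and $r=r_\sigma$. Then (3.3) reads

$$
\frac d{dt}\big(V-a(t,Z)\big)=r(t,Z). \tag{3.5}
$$

**Proposition 1.** *If $\delta\le\delta_*(R)$, then $f$ vanishes for $|v|>R+1$, $|\nabla_vf|\lesssim\varepsilon\langle t\rangle$, and*

$$
\big\||f(t)|_2\big\|_p\lesssim\varepsilon\langle t\rangle^{-3(1-1/p)},\qquad 1\le p\le\infty. \tag{3.6}
$$

*Proof.* Since $\int_0^\infty\|E\|_\infty dt\lesssim\delta$, momenta change by $O(\delta)$, hence by at most $1$. This gives the support property.

Fix $t$, and let $Z(s)$, $0\le s\le t$, be the characteristic with $Z(t)=(x,v)$, where $|v|\le R+3$. By (3.5),

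$$
\begin{aligned}
&X(s)=x-\int_s^t\hat V\,d\tau,\qquad V(s)=v+\theta(s),\\
&\theta(s)=a(s,Z(s))-a(t,Z(t))-\int_s^tr(\tau,Z(\tau))\,d\tau .
\end{aligned} \tag{3.7}
$$

Let $\partial$ denote any of $\partial_{x_i}$ and $\langle t\rangle^{-1}\partial_{v_i}$. Let $M_n$ be the maximum of $|\partial^nZ(s)|$ over $s\in[0,t]$ and over all choices of $n$ such derivatives. By (3.4) and the chain rule,

$$
|\partial\theta(s)|\lesssim\delta\langle s\rangle^{-3/2}M_1,\qquad |\partial^2\theta(s)|\lesssim\delta\langle s\rangle^{-5/4}(M_2+M_1^2).
$$

Both bounds are integrable in $s$. We have $|\partial V|\le\langle t\rangle^{-1}+|\partial\theta|$ and $|\partial X|\le1+\int_0^t|\partial V|$. Thus $M_1\lesssim1+\delta M_1$, and so $M_1\lesssim1$.

Next, $\partial^2V=\partial^2\theta$ and $|\partial^2X|\lesssim\int_0^t(|\partial^2V|+|\partial V|^2)$. Thus $M_2\lesssim1+\delta M_2$. We conclude that

$$
M_1+M_2\lesssim1. \tag{3.8}
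$$

Since $f(t,x,v)=f_0(Z(0))$, this proves the bound on $\nabla_vf$. It also gives

$$
\sum_{|\alpha|\le2}|\partial_x^\alpha f(t,x,v)|\lesssim F_0(X(0))\,\mathbf 1_{|V(0)|\le R}.
$$

The case $p=1$ of (3.6) follows because the flow preserves volume. By interpolation, it remains to show that

$$
\int_{|v|\le R+1}F_0(X(0))\,dv\lesssim\varepsilon\langle t\rangle^{-3}. \tag{3.9}
$$

For $t\le1$, use $\|F_0\|_\infty\le\varepsilon$. For $t\ge1$ we have $\int_0^t|\nabla_v\theta|\,ds\lesssim\delta t$, so

$$
-\frac1t\nabla_vX(0)=\frac1t\int_0^th(V)(I+\nabla_v\theta)\,ds=h(v)+O(\delta).
$$

For small $\delta$, the symmetric part of this matrix is uniformly positive definite on the ball $|v|\le R+1$. The ball is convex, so $v\mapsto X(0)$ is injective there, with $|\det\nabla_vX(0)|\gtrsim t^3$. Changing variables and using $\|F_0\|_1\le\varepsilon$ proves (3.9). ∎

### The field

**Proposition 2.** *There is $C_*=C_*(R)$ such that, if $\delta\le\delta_*$, the density $\rho'=\int f\,dv$ is $C_*\varepsilon$-admissible.*

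*Proof.* The function $f$ is continuous in time with values in $L^2(\mathbb R^6)$, so $\rho'\in C_tL^2$. The required bound on $\rho'$ follows from (3.6). It remains to estimate the solution $U'$ of $LU'=-\rho'$, $U'(0)=U_0$.

Write $\dot g=(T+E\cdot\nabla_v)g$, and sum over repeated indices. Identity (2.4) and an integration by parts in $v$ give

$$
\sigma[g]=-L\,(\sigma m)[g]+(\sigma m)[\dot g]+\big(\partial_{v_j}(\sigma m)\big)[E_jg].
$$

Apply this with $\sigma=1$ and $g=f$, for which $\dot g=0$. Apply it again to the resulting term $(\partial_{v_j}m)[E_jf]$, for which $\dot g=(TE_j)f$. With the symbols $m_j=m\,\partial_{v_j}m$ of order $-2$, we obtain $\rho'=-Lq+N$, where

$$
q=m[f]+m_j[E_jf],\qquad N=m_j[(TE_j)f]+(\partial_{v_l}m_j)[E_lE_jf].
$$

Therefore

$$
U'=u+q,\qquad Lu=-N. \tag{3.10}
$$

We estimate $q$, $N$ and $u(0)$ using (2.2) and (3.6). First, $|Ef|_1\lesssim|f|_1$, so

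$$
\|P_\lambda q\|_p\lesssim\varepsilon\lambda^{-3}\langle t\rangle^{-3(1-1/p)},\qquad \|q\|_{H^3}\lesssim\varepsilon. \tag{3.11}
$$

Next, $\partial_tE$, $\nabla E$ and $E\otimes E$ are $O(\delta)$ in $H^2$ by (3.1). By the product rule,

$$
|(TE)f|_2+|(E\otimes E)f|_2\lesssim G\,|f|_2
$$

for a function $G(t,x)$ with $\|G(t)\|_2\lesssim\delta$. Using (3.6) with $p=2$ and with $p=\infty$, we find

$$
\|P_\lambda N\|_1\lesssim\delta\varepsilon\lambda^{-4}\langle t\rangle^{-3/2},\qquad \|N\|_{H^4}\lesssim\delta\varepsilon\langle t\rangle^{-3}. \tag{3.12}
$$

Finally, $|f_0|_3+|E(0)f_0|_2\lesssim F_0$. So (H) gives, for $u(0)=U_0-q(0)$,

$$
\|P_\lambda u(0)\|_1\lesssim\varepsilon\lambda^{-4},\qquad \|u(0)\|_{H^4}\lesssim\varepsilon. \tag{3.13}
$$

Duhamel's formula now yields $\|u(t)\|_{H^4}\lesssim\varepsilon$, and hence $\|P_\lambda u\|_\infty\lesssim\varepsilon\lambda^{-5/2}$. For $t\ge1$, (2.1) also yields

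$$
\begin{aligned}
\|P_\lambda u(t)\|_\infty&\lesssim\lambda^{5/2}t^{-3/2}\Big(\|P_\lambda u(0)\|_1+\int_0^{t/2}\|P_\lambda N\|_1\,ds\Big)+\lambda^{3/2}\int_{t/2}^t\|P_\lambda N\|_2\,ds\\
&\lesssim\varepsilon\lambda^{-3/2}t^{-3/2}.
\end{aligned}
$$

Together with (3.11), these are the bounds required of $U'$. ∎

## 4. Existence and decay: proof of (a) and (b)

Take $\delta=C_*\varepsilon\le\delta_*$. By Proposition 2, the map $\rho\mapsto\rho'$ preserves the set of $\delta$-admissible densities. This set contains $0$, by the last step of that proof with $q=N=0$. It is closed under locally uniform convergence in $C_tL^2$, because the norms in (3.1) are lower semicontinuous.

Consider two admissible densities $\rho$ and $\tilde\rho$. By (2.3),

$$
\|(\tilde E-E)(t)\|_2\le\int_0^t\|\tilde\rho-\rho\|_2\,ds .
$$

The corresponding distribution functions satisfy

$$
(T+\tilde E\cdot\nabla_v)(\tilde f-f)=-(\tilde E-E)\cdot\nabla_vf .
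$$

Integrate this along the volume-preserving flow of $\tilde E$. The momentum supports are bounded and $|\nabla_vf|\lesssim\varepsilon\langle t\rangle$, so on any interval $[0,t_*]$,

$$
\|(\tilde\rho'-\rho')(t)\|_2\lesssim\|(\tilde f-f)(t)\|_{L^2_{x,v}}\le C(t_*)\int_0^t\|\tilde\rho-\rho\|_2\,ds. \tag{4.1}
$$

The Picard iterates starting at $0$ therefore converge on every bounded interval to an admissible fixed point. Then $f\in C^1$ and $\phi=\Lambda^{-1}\operatorname{Im}U\in C^2$ solve (1.1).

The proof of (4.1) uses a derivative bound for only one of the two distribution functions. Any other solution in the class described in (a) has bounded momentum support on $[0,t_*]$. So (4.1) and Gronwall's lemma give uniqueness. This proves (a).

At the fixed point, $U=u+q$. Define

$$
E_+^{osc}=-\tfrac12\hat Du,\qquad E_-^{osc}=\overline{E_+^{osc}},\qquad E^r=-\operatorname{Re}\hat Dq .
$$

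Summing (3.11) in $\lambda$ gives the bound on $E^r$ for all $1\le p\le\infty$. The bounds on $u$ give $\|E_\pm^{osc}\|_2\lesssim\varepsilon$ and $\|E_\pm^{osc}\|_\infty\lesssim\varepsilon\langle t\rangle^{-3/2}$, and the other exponents follow by interpolation. The last assertion of (b) follows from (3.10) and (3.12). ∎

## 5. Scattering

We prove here all of (c) and (d) except that $X_\infty$ and $f_\infty$ are $C^1$.

**Trajectories.** To cover all initial momenta, we compute the kernel of $m(D,v)$. We have

$$
(\hat v\cdot\nabla+i\Lambda)(\hat v\cdot\nabla-i\Lambda)=1-\Delta+(\hat v\cdot\nabla)^2 .
$$

A linear change of variables turns the right side into $1-\Delta$, whose fundamental solution is the Yukawa potential. Hence

$$
m(D,v)g=Y_v*(\hat v\cdot\nabla-i\Lambda)g,\qquad Y_v(x)=\langle v\rangle\frac{e^{-\ell}}{4\pi\ell},\qquad \ell=\sqrt{|x|^2+(v\cdot x)^2}.
$$

Since $|\nabla_v\ell|\le\ell$, we have $|\nabla_vY_v|\le(2+\ell)Y_v$. Thus $\|Y_v\|_1=1$ and $\|\nabla_vY_v\|_1\le4$ for every $v$. By (3.2), the bounds

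$$
|a|+|\nabla_va|\lesssim\varepsilon\langle t\rangle^{-3/2},\qquad |r|\lesssim\varepsilon\langle t\rangle^{-3}
$$

therefore hold uniformly on $\mathbb R^6$.

Let $Z(t)$ now be the characteristic with $Z(0)=z=(x,v)$. By (3.5), $V(t)$ has a limit $V_\infty$, and

$$
V(t)-V_\infty=a(t,Z(t))-\int_t^\infty r(s,Z(s))\,ds=O(\varepsilon\langle t\rangle^{-3/2}). \tag{5.1}
$$

Setting $X_\infty=x+\int_0^\infty(\hat V-\hat V_\infty)\,dt$ gives the second estimate in (c).

**Differentiability of $V_\infty$.** Let $z$ range over a compact set, on which constants may depend. For $t\ge t_0\ge1$, put $M=\max_{t_0\le s\le t}|\nabla_zV(s)|$. Then $|\nabla_zZ(s)|\le C(t_0)+2sM$ on $[t_0,t]$. Integrate (3.5) from $t_0$, differentiate in $z$, and use (3.4). This gives

$$
M\le C(t_0)+Ct_0^{-1/2}M,
$$

where the last constant $C$ is independent of $t_0$. Choosing $t_0$ large, we obtain $|\nabla_zV|\lesssim1$ and $|\nabla_zX|\lesssim\langle t\rangle$.

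We may therefore differentiate (5.1) under the integral sign. So $V_\infty\in C^1$, and

$$
\nabla_zV=\nabla_zV_\infty+O(\langle t\rangle^{-1/2}),\qquad \nabla_zX=t\,\nabla_z\hat V_\infty+O(\langle t\rangle^{1/2}). \tag{5.2}
$$

**The distribution function.** For $|w|<R+2$, let $\Omega_t(y,w)$ be the initial state of the characteristic passing through $(y+t\hat w,w)$ at time $t$. Then

$$
f(t,y+t\hat w,w)=f_0(\Omega_t(y,w)).
$$

Let $t\le t'\le2t+1$. By (5.1), at time $t'$ this characteristic differs from $(y+t'\hat w,w)$ by $O(\varepsilon\langle t\rangle^{-1/2})$ in position and $O(\varepsilon\langle t\rangle^{-3/2})$ in momentum. Applying (3.8) at time $t'$ gives

$$
|\Omega_{t'}-\Omega_t|\lesssim\varepsilon\langle t\rangle^{-1/2}.
$$

Summing over dyadic times shows that $\Omega_t$ converges uniformly, at this rate, to a continuous map $\Omega$. Set $f_\infty=f_0\circ\Omega$. It vanishes for $|w|>R+1$, and we extend it by zero. Since $|\nabla f_0|\le\varepsilon$, the estimate in (d) follows.

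## 6. Differentiability of $X_\infty$ and $f_\infty$

Size estimates alone miss this last assertion by a logarithm, so we need a cancellation.

### Reduction to one integral

It suffices to prove that $X_\infty\in C^1$. Indeed, by §5 the volume-preserving maps $S_t(z)=(X(t)-t\hat V(t),V(t))$ converge uniformly to $S=(X_\infty,V_\infty)$. Hence $|S(B)|\ge|B|$ for every closed ball $B$. If $S\in C^1$, this forces $|\det\nabla S|\ge1$. Also $S_t\circ\Omega_t=\mathrm{id}$, so $S\circ\Omega=\mathrm{id}$. The inverse function theorem then shows that $\Omega$, and hence $f_\infty$, is $C^1$.

Fix $\sigma=-h(v)\hat k$, so that $A_\sigma=d\hat V/dt$ along characteristics. By (3.3),

$$
\hat V-\hat V_\infty=A_{\sigma m}-\int_t^\infty r_\sigma\,ds .
$$

Integrate in time, and apply (3.3) to $A_{\sigma m}$. This gives

$$
X_\infty=x-A_{\sigma m^2}(0,z)+\int_0^\infty(r_{\sigma m}-t\,r_\sigma)(t,Z(t))\,dt. \tag{6.1}
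$$

*Remark.* If $f_0=0$, then $\rho=0$, and (6.1) gives $X_\infty(x,0)=x+\Lambda^{-2}E(0,x)+O(\varepsilon^2)$. So $X_\infty\ne x$ in general.

From now on $z$ lies in a compact set and $t\ge2$. By (3.4) and (5.2), the $z$-gradient of the integrand in (6.1) is

$$
-t^2(\nabla_xr_\sigma)(t,Z(t))\,\nabla_z\hat V_\infty+O(t^{-3/2}).
$$

It remains to prove that

$$
\int_2^\infty t^2(\nabla_xr_\sigma)(t,Z(t))\,dt\quad\text{converges uniformly in }z. \tag{6.2}
$$

We treat the two terms of $r_\sigma$ separately.

### The density term

The operator $(\sigma m)(D,v)$ has order $-1$, so it is bounded on $L^\infty$. It is therefore enough to show that $\|\nabla\rho\|_\infty\lesssim t^{-7/2}$.

For this estimate, return to the backward characteristics (3.7). Let $\Gamma=\nabla_v+t\,h(v)\nabla_x$, which annihilates $x-t\hat v$. Write

$$
X(s)=(x-t\hat v)+s\hat v-\xi(s),\qquad \xi(s)=\int_s^t(\hat V-\hat v)\,d\tau,
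$$

and put $M=\max_s(|\Gamma\xi|+|\Gamma\theta|)$. Then $|\Gamma Z(s)|\lesssim\langle s\rangle+M$. By (3.4) and (3.7),

$$
|\theta(s)|+|\Gamma\theta(s)|\lesssim\delta\langle s\rangle^{-3/2}(\langle s\rangle+M),\qquad |\Gamma\xi|\lesssim\int_0^t(|\theta|+|\Gamma\theta|)\,ds .
$$

Hence $M\lesssim\delta(t^{1/2}+M)$. It follows that $|\Gamma f|\lesssim t^{1/2}F_0(X(0))$. Finally,

$$
t\nabla\rho=\int h(v)^{-1}(\Gamma f-\nabla_vf)\,dv .
$$

Integrate the second term by parts and use (3.9). The right side is $O(t^{-5/2})$, as required.

### The quadratic term

We use forward characteristics again. Put $w=V_\infty(z)$ and $\zeta(t)=U(t,X(t))=O(t^{-3/2})$. Call a function $e(t,z)$ *negligible* if, uniformly in $z$,

$$
|e|\lesssim t^{-3/2}\qquad\text{and}\qquad\lim_{t_0\to\infty}\int_{t_0}^\infty t^{1/2}|e|\,dt=0 .
$$

Every $O(t^{-2})$ function is negligible. The next lemma says that, up to such errors, the particle sees only the frequency $k=-w$.

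**Lemma.** *For every symbol $b$ of order $1$, the function $[b(D,V(t))U](t,X(t))-b(-w,w)\zeta(t)$ is negligible.*

*Proof.* The pointwise bound follows from (3.2). Replacing $V(t)$ by $w$ costs $O(t^{-3})$. After subtracting a constant, we may thus assume $b=b(k)$ and $b(-w)=0$, with symbol bounds uniform in $z$.

Write $U=u+q$ and use Duhamel's formula for $u$. By (3.11) and (3.12), $q$ and the integral over $[t/2,t]$ contribute $O(t^{-2})$. The rest is obtained by integrating $P_\lambda u(0,y)$ (with $s=0$) and $-P_\lambda N(s,y)$ (with $s\le t/2$) against

$$
J[b\chi_\lambda]\big(t-s,\;X(t)-y-(t-s)\hat w\big)
$$

and summing in $\lambda$. Here $\chi_\lambda$ is a cutoff to $\langle k\rangle\sim\lambda$ with $\chi_\lambda(D)P_\lambda=P_\lambda$, and

$$
J[\psi](\tau,y)=(2\pi)^{-3}\int e^{i\tau\omega(k,w)+ik\cdot y}\psi(k)\,dk .
$$

If $\psi$ has order $1$ and is supported where $\langle k\rangle\sim\lambda$, then (2.1) gives $|J[\psi]|\lesssim\lambda^{7/2}\tau^{-3/2}$. Integration by parts gives

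$$
\tau J[\psi\,\partial_{k_j}\omega]+y_jJ[\psi]=iJ[\partial_{k_j}\psi]. \tag{6.3}
$$

The gradient $\nabla_k\omega=\hat k+\hat w$ vanishes only at $k=-w$, where its derivative is invertible. It is bounded away from zero outside any neighbourhood of that point. Since $b(-w)=0$, we can write $b=\sum_jb_j\,\partial_{k_j}\omega$ with $b_j$ of order $1$. To do so, use Taylor's formula near $-w$, take $b_j=b\,\partial_{k_j}\omega/|\nabla_k\omega|^2$ elsewhere, and patch with a cutoff.

Apply (6.3) with $\psi=b_j\chi_\lambda$, summing over $j$, and then with $\psi=b\chi_\lambda$. For $\tau\ge1$ we obtain

$$
|J[b\chi_\lambda](\tau,y)|\lesssim\lambda^{7/2}\tau^{-3/2}\min\{\langle y\rangle/\tau,\ \tau/\langle y\rangle\}.
$$

Now $t-s\sim t$, and $X(t)-t\hat w$ is bounded. So the remaining contribution is at most

$$
Ct^{-3/2}\int\min\{\kappa/t,\,t/\kappa\}\,d\mu(s,y),\qquad \kappa=\langle y-s\hat w\rangle\le\langle y\rangle+s .
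$$

Here $\mu$ is the measure $\sum_\lambda\lambda^{7/2}|P_\lambda N|\,ds\,dy$ plus the measure $\sum_\lambda\lambda^{7/2}|P_\lambda u(0)|\,dy$ on $\{s=0\}$. It is independent of $z$, and it is finite by (3.12) and (3.13). Since

$$
\int_{t_0}^\infty\min\{\kappa/t,\,t/\kappa\}\,\frac{dt}t\le\min\Big\{2,\ \frac{\langle y\rangle+s}{t_0}\Big\},
$$

dominated convergence finishes the proof. ∎

Each component of $E\cdot\nabla_vA_{\sigma m}$ is a finite sum of products $A_bA_{b'}$, with scalar symbols $b,b'$ of order $0$. Put $c=b(-w,w)$ and $c'=b'(-w,w)$. Apply the lemma to $b$ and $ikb$. Along the characteristic, up to negligible errors,

$$
A_b=\operatorname{Re}(c\zeta),\qquad \nabla_xA_b=w\operatorname{Im}(c\zeta),
$$

and likewise for $b'$. In the product rule the terms containing $|\zeta|^2$ cancel:

$$
\nabla_x(A_bA_{b'})=w\operatorname{Im}(cc'\zeta^2)+t^{-3/2}e,\qquad e\text{ negligible}.
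$$

So (6.2) reduces to the uniform convergence of $\int_2^\infty t^2\zeta^2\,dt$.

We have $\dot\zeta=[i\omega(D,V)U-\rho](t,X(t))$ and $\omega(-w,w)=\langle w\rangle^{-1}$. The lemma gives $\dot\zeta=i\langle w\rangle^{-1}\zeta+e'$ with $e'$ negligible. Hence

$$
\frac{2i}{\langle w\rangle}\,t^2\zeta^2=\frac d{dt}(t^2\zeta^2)-2t\zeta^2-2t^2\zeta e' .
$$

Here $t^2\zeta^2=O(t^{-1})$, $t\zeta^2=O(t^{-2})$ and $|t^2\zeta e'|\lesssim t^{1/2}|e'|$. The integral of each term on the right therefore converges uniformly. This proves (6.2) and completes the proof of the theorem. ∎
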